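\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Lip}{Lip}

\title{Locally homogeneous RCD spaces via harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Honda and Nepechiy that a locally metric measure homogeneous $\RCD(K,N)$ space is a smooth Riemannian manifold, equipped with a constant multiple of its volume measure. The proof rests on the fact that difference quotients of harmonic functions along measure preserving local isometries are harmonic. It uses no Lie theory, no extension theorem for local isometries and no result on non-collapsed spaces.
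\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Lebedeva and Nepechiy \cite{LN} proved that locally homogeneous $C^0$-Riemannian manifolds are smooth. Honda and Nepechiy \cite{HN} then obtained the following counterpart under a synthetic lower bound on the Ricci curvature, where no manifold structure is given in advance. The terminology is recalled in Section \ref{secpre}.

\begin{theorem}[Honda--Nepechiy]\label{main}
Let $K\in\R$ and $N\in[1,\infty)$. If an $\RCD(K,N)$ space $(X,\dist,\meas)$ of essential dimension $n$ is locally metric measure homogeneous, then $(X,\dist)$ is isometric to a smooth Riemannian $n$-manifold, and $\meas=c\haus^n$ for a constant $c>0$.
\end{theorem}

The proof in \cite{HN}, which is the only one we know of, follows the scheme of \cite{LN}. The space is shown to be non-collapsed by \cite{BGHZ}, and to be a topological manifold by the Reifenberg theorem. Isometry groups of balls are shown to be Lie groups, by \cite{Deng} and the solution of Hilbert's fifth problem. This allows local isometries to be extended to balls of a fixed radius, so that they form a local group, which is a local Lie group by Goldbring's theorem \cite{Goldbring}. Finally, a differentiability argument identifies $X$ locally with a Riemannian quotient of this group. Earlier related results, also based on Lie groups, are due to Berestovskii \cite{Berestovskii} and Santos-Rodr\'iguez \cite{Santos} for globally homogeneous spaces, and to Pediconi \cite{Pediconi} for local groups of isometries.

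In this note we prove Theorem \ref{main} without any of these steps. Besides the basic properties of $\RCD$ spaces and the essential dimension, we need three standard facts on harmonic functions: the gradient estimate, stability under convergence of the spaces, and the existence of splitting maps at regular points. All three are also used in \cite{HN}, and none of them concerns isometries.

\subsection{How to prove the main result}
Call a measure preserving isometry between open subsets of $X$ an \emph{isomorphism}. If $v$ is harmonic and $f$ is an isomorphism, then
\[
v\circ f-v\quad\text{is harmonic.}
\]
By the gradient estimate, the Lipschitz constant of this difference is controlled by its supremum. We use this observation in each of the three steps below, where $X$ is as in Theorem \ref{main}.

\subsubsection{A harmonic chart}
Every $\RCD(K,N)$ space carries a local harmonic map to $\R^n$ which is infinitesimally isometric at one point. The observation spreads this property, with a small error, to all nearby points.

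\begin{proposition}[Harmonic chart]\label{chart}
There are a point $p\in X$ and a harmonic bi-Lipschitz map $u$ from an open neighborhood of $p$ onto an open subset of $\R^n$, such that $u(p)=0$ and
\begin{equation}\label{strict}
\frac{|u(x)-u(y)|}{\dist(x,y)}\to1\qquad\text{as }x,y\to p,\ x\neq y.
\end{equation}
\end{proposition}

Honda and Zhang \cite{HZ} recently obtained bi-Lipschitz harmonic charts from a positive lower bound on the injectivity radius. No such bound is available to us a priori.

\subsubsection{Killing fields}
Next we show that $p$ can be moved to any nearby point $x$ by an isomorphism which displaces all points of a fixed ball by $O(\dist(p,x))$. Difference quotients of these isomorphisms converge to Killing fields.

\begin{proposition}[Killing frame]\label{frame}
The chart in Proposition \ref{chart} can be chosen so that, in this chart, there are vector fields $V_1,\dots,V_n$ near $p$ with the following properties. The components of $V_a$ are harmonic, $V_a(p)$ is the coordinate vector $e_a$, and for all small $|t|$ the flow $\phi^a_t$ of $V_a$ is an isomorphism on a fixed neighborhood of $p$.
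\end{proposition}

\subsubsection{Smoothness}
The derivative of a harmonic function along $V_a$ is harmonic. Hence, if all harmonic functions are $C^k$ in the chart, then they are all $C^{k+1}$. So the fields $V_a$ are smooth, and their flows transport the scalar product at $p$ to a smooth Riemannian metric.

\medskip
Several devices are borrowed. The Baire argument in Lemma \ref{baire} is from \cite{LN}, and the metric is defined by transporting one scalar product in both \cite{LN} and \cite{HN}. Lemma \ref{good} is a standard blow-up argument, a version of which appears in \cite[Section 6]{HN}. The comparison of $f^k-\id$ with $k(f-\id)$ in Lemma \ref{doubling} goes back to Bochner and Montgomery \cite{BM}. Lemmas \ref{flow} and \ref{linear} adapt the idea of the von Neumann--Cartan proof of the closed subgroup theorem; see \cite{Tao}. The last step is Nirenberg's method of difference quotients \cite{Nirenberg} with isomorphisms in place of translations. For the use of harmonic coordinates in the regularity theory of isometries, see Taylor \cite{Taylor}.

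\subsection{Structure of the paper}
Section \ref{secpre} states the results that we quote and draws a standard consequence from them. Propositions \ref{chart} and \ref{frame} are proved in Sections \ref{secchart} and \ref{secframe}, and Theorem \ref{main} in Section \ref{secfinal}.

\section{Preliminaries on metric measure spaces}\label{secpre}

Throughout, $(X,\dist,\meas)$ is an $\RCD(K,N)$ space, and $\meas$ has full support; see \cite{Ambrosio} for background. We exclude the trivial case of a single point. Increasing $N$ if necessary, we assume $N>1$. The space $X$ is proper and geodesic, and $\meas$ is locally doubling \cite{Sturm}, so the Lebesgue differentiation theorem holds. For $s,\lambda>0$ the space $(X,\dist/s,\lambda\meas)$ is $\RCD(s^2K,N)$. Balls $B_r(x)$ are open, and $\Lip(v;A)$ is the Lipschitz constant of $v$ on $A$.

\subsection{Local homogeneity}
\begin{definition}
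An \emph{isomorphism} is a bijection between open subsets of $X$ which preserves $\dist$ and $\meas$. An isomorphism $B_r(x)\to B_r(y)$ is \emph{pointed} if it sends $x$ to $y$. The space is \emph{locally metric measure homogeneous} if for all $x,y\in X$ there is a pointed isomorphism $B_r(x)\to B_r(y)$ for some $r=r(x,y)>0$.
\end{definition}

\begin{lemma}\label{compact}
Let $f_i\colon B_{r_i}(p)\to B_{r_i}(x_i)$ be pointed isomorphisms, with $r_i\to r>0$ and $x_i\to x$. Then a subsequence converges locally uniformly to a pointed isomorphism $B_r(p)\to B_r(x)$. If $r_i=r$ for all $i$, the convergence is uniform.
\end{lemma}

\begin{proof}
Balls are totally bounded, so the Arzel\`a--Ascoli theorem applies to $f_i$ and $f_i^{-1}$. The limit preserves the measure, because $\int\psi\circ f_i\di\meas=\int\psi\di\meas$ for $\psi\in C_c(B_r(x))$ and large $i$.
\end{proof}

\subsection{Harmonic functions}
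For a locally Lipschitz function $v$, the minimal relaxed slope $|\nabla v|$ agrees $\meas$-a.e.\ with the pointwise Lipschitz constant \cite{Cheeger}. On an $\RCD$ space the polarization $\langle\nabla v,\nabla w\rangle$ of $|\nabla v|^2$ is bilinear. A locally Lipschitz function $v$ on an open set $U$ is \emph{harmonic} if $\int\langle\nabla v,\nabla\psi\rangle\di\meas=0$ for every Lipschitz function $\psi$ with compact support in $U$. (By \cite{Jiang}, Sobolev solutions of this equation have locally Lipschitz representatives.) A map to $\R^n$ is harmonic if its components are. Harmonicity is thus preserved by linear combinations and by composition with isomorphisms.

\begin{theorem}[Gradient estimate, {\cite[Theorem 3.1]{Jiang}}]\label{gradient}
If $v$ is harmonic on $B_R(x)$ and $0<r<R$, then
\[
\Lip(v;B_r(x))\le C(K,N,r,R)\sup_{B_R(x)}|v|.
\]
\end{theorem}

The estimate in \cite{Jiang} is an interior bound for $|\nabla v|$. It gives the stated inequality for close pairs of points by the Sobolev-to-Lipschitz property, and for the other pairs the inequality is trivial.

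By Theorem \ref{gradient}, a locally bounded sequence of harmonic functions has a locally uniformly convergent subsequence. Applying the theorem to differences shows that the convergence holds locally in the Lipschitz norm, so the limit is harmonic. We refer to this as \emph{compactness of harmonic functions}.

\begin{theorem}[Stability, {\cite[Theorem 4.4 and Corollary 4.5]{AH}}]\label{stability}
Suppose that $\RCD(K,N)$ spaces $(X_i,\dist_i,\meas_i,x_i)$ converge to $(Y,\dist_Y,\meas_Y,y)$ in the pointed measured Gromov--Hausdorff (pmGH) sense. Let $v_i$ be uniformly Lipschitz harmonic functions on $B_R(x_i)$ with $v_i(x_i)=0$. Then a subsequence converges locally uniformly to a harmonic function $v$ on $B_R(y)$, and along it
\[
\int_{B_r(x_i)}|\nabla v_i|^2\di\meas_i\to\int_{B_r(y)}|\nabla v|^2\di\meas_Y\qquad\text{for all }0<r<R.
\]
\end{theorem}

\subsection{Regular points}
Let $\mathcal R_n$ be the set of points $x\in X$ such that
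\begin{equation}\label{blowup}
\Big(X,\frac{\dist}{s},\frac{\meas}{\meas(B_s(x))},x\Big)\xrightarrow{\ \mathrm{pmGH}\ }\Big(\R^n,|\cdot|,\frac{\haus^n}{\omega_n},0\Big)\qquad\text{as }s\to0^+,
\end{equation}
where $\omega_n$ is the volume of the unit ball. The \emph{essential dimension} is the unique integer $n\in[1,N]$ with $\meas(X\setminus\mathcal R_n)=0$; it exists by \cite[Theorem 0.1]{BS}.

\begin{theorem}[Splitting maps, {\cite[Subsection 1.2]{BPS}}]\label{splitting}
For all $x\in\mathcal R_n$ and $\epsilon>0$ there are $r>0$ and a harmonic map $u\colon B_r(x)\to\R^n$ such that
\[
\fint_{B_r(x)}|\langle\nabla u_a,\nabla u_b\rangle-\delta_{ab}|\di\meas\le\epsilon\qquad\text{for all }a,b.
\]
\end{theorem}

Theorems \ref{stability} and \ref{splitting} are needed only for the next lemma.

\begin{lemma}\label{good}
There are $p\in X$ and a harmonic map $u$ from a neighborhood of $p$ to $\R^n$, with $u(p)=0$, such that:
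\begin{enumerate}
\item[(a)] $|u(z)|/\dist(p,z)\to1$ as $z\to p$;
\item[(b)] every unit vector of $\R^n$ is the limit of $u(z_i)/\dist(p,z_i)$ for some sequence $z_i\to p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u$ from Theorem \ref{splitting} with $\epsilon$ so small that $A=(\langle\nabla u_a,\nabla u_b\rangle)_{a,b}$ is positive definite on a set of positive measure. In this set choose a Lebesgue point $p\in\mathcal R_n$ of $A$. Replacing $u$ by $A(p)^{-1/2}(u-u(p))$, we may assume that $u(p)=0$ and that $A(p)$ is the identity matrix.

Let $s_i\to0^+$. By Theorem \ref{stability}, a subsequence of $u/s_i$ converges under \eqref{blowup} to a Lipschitz harmonic map $L\colon\R^n\to\R^n$ with $L(0)=0$. By Liouville's theorem $L$ is linear. It is orthogonal, since
\[
|L^{T}\xi|^2=\lim_i\fint_{B_{s_i}(p)}|\nabla(\xi\cdot u)|^2\di\meas=|\xi|^2\qquad\text{for all }\xi\in\R^n.
\]
To get (a), apply this with $s_i=\dist(p,z_i)$ for an arbitrary sequence $z_i\to p$. To get (b) for a unit vector $\xi$, choose points $z_i$ converging to $L^{-1}\xi$ under \eqref{blowup}.
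\end{proof}

\section{Proof of Proposition \ref{chart}}\label{secchart}

From now on $X$ is locally metric measure homogeneous. In particular, Lemma \ref{good} holds at every point $p$.

\begin{lemma}\label{baire}
There are $p\in X$, $R>0$ and, for each $x$ near $p$, a pointed isomorphism $f_x\colon B_R(p)\to B_R(x)$, such that $f_x\to\id$ uniformly as $x\to p$.
\end{lemma}

\begin{proof}
Fix $q\in X$. For each integer $k\ge1$, the set of points $x$ admitting a pointed isomorphism $B_{1/k}(q)\to B_{1/k}(x)$ is closed by Lemma \ref{compact}. These sets cover $X$, so by Baire's theorem one of them has an interior point $p$. With the corresponding radius $R=1/k$, there is a pointed isomorphism $B_R(p)\to B_R(x)$ for every $x$ near $p$. Using Lemma \ref{compact}, let $f_x$ be one with the least uniform distance from the identity.

Let $x_i\to p$. Along a subsequence, $f_{x_i}$ converges uniformly to a pointed isomorphism $h$ of $B_R(p)$ onto itself. Then $f_{x_i}\circ h^{-1}\to\id$ uniformly, and hence $f_{x_i}\to\id$ by minimality. Since the sequence $x_i$ was arbitrary, the lemma follows.
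\end{proof}

We fix this point $p$ for the rest of the paper and write $B_r=B_r(p)$.

\begin{proof}[Proof of Proposition \ref{chart}]
Take $u$ as in Lemma \ref{good} at $p$, and decrease $R$ so that $u$ is harmonic and Lipschitz on $B_{2R}$. The maps $u\circ f_x-u$ are harmonic on $B_R$ and tend uniformly to zero as $x\to p$. By Theorem \ref{gradient}, $\eta(x):=\Lip(u\circ f_x-u;B_{R/2})\to0$. Comparing the values at $z$ and $p$ gives
\begin{equation}\label{spread}
|u(f_x(z))-u(x)-u(z)|\le\eta(x)\,\dist(p,z)\qquad\text{for }z\in B_{R/2}.
\end{equation}
For $x,y$ near $p$ take $z=f_x^{-1}(y)$, so that $\dist(p,z)=\dist(x,y)$. Then \eqref{spread} and Lemma \ref{good}(a) yield \eqref{strict}.

Choose $\rho>0$ such that $\eta\le1/2$ and $u$ is $2$-bi-Lipschitz on the compact set $\overline B_\rho$. It remains to show that $u(B_\rho)$ contains every $\zeta\in\R^n$ with $|\zeta|<\rho/4$. Let $x$ minimize $|u-\zeta|$ on $\overline B_\rho$. Then $|u(x)|\le2|\zeta|<\rho/2$, so $x\in B_\rho$. Suppose that $u(x)\ne\zeta$. Take $z_i$ as in Lemma \ref{good}(b) for the unit vector pointing from $u(x)$ to $\zeta$. By \eqref{spread},
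\[
|u(f_x(z_i))-\zeta|\le|u(x)-\zeta|-\big(\tfrac12-o(1)\big)\,\dist(p,z_i).
\]
Since $f_x(z_i)\to x$, this contradicts the choice of $x$.
\end{proof}

\section{Proof of Proposition \ref{frame}}\label{secframe}

Let $\delta=\delta(N)\in(0,1/2)$ be a constant, to be fixed in Lemma \ref{doubling}. Multiply $\dist$ and $u$ by the same large number. We may then assume that $X$ is $\RCD(-1,N)$, that Lemma \ref{baire} holds with $R=5$, and that $u$ identifies $B_6$ with an open subset of $\R^n$, in such a way that $p=0$, the points $e_a/2$ lie in $B_1$, and
\begin{equation}\label{bilip}
(1+\delta)^{-1}\dist(x,y)\le|x-y|\le(1+\delta)\,\dist(x,y)\qquad\text{for }x,y\in B_6.
\end{equation}
Balls and harmonicity always refer to $(X,\dist,\meas)$, while sums, derivatives and flows refer to $\R^n$. With this identification, \emph{every isomorphism between open subsets of $B_6$, including the identity, is a harmonic map to $\R^n$.}

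Let $\G$ be the set of pointed isomorphisms $B_5\to B_5(x)$ with $x\in B_1$, and put
\[
\|f\|_r=\sup_{x\in B_r}\dist(x,f(x)).
\]
Let $f\in\G$ and suppose that $j\,\dist(p,f(p))\le\tau\le1$. Consecutive points of an orbit of $f$ are at a constant distance. By induction, the iterate $f^j$ is therefore a well defined pointed isomorphism
\begin{equation}\label{iterate}
f^j\colon B_{5-\tau}\to B_{5-\tau}(f^j(p))\subset B_5,\qquad\text{and}\qquad\dist(x,f^j(x))\le j\,\dist(x,f(x)).
\end{equation}

\begin{lemma}\label{doubling}
If $\delta=\delta(N)$ is small enough, then $\|f\|_2\le3\delta^{-1}\|f\|_1$ for every $f\in\G$ with $\|f\|_1<\delta$.
\end{lemma}

\begin{proof}
Here $C$ denotes constants which depend only on $N$, and not on $\delta$. Let $\|f\|_1<\epsilon\le\delta$ and $k=\lfloor\delta/\epsilon\rfloor$. For $0\le j\le k$, \eqref{iterate} shows that $f^j$ is defined on $B_4$ and that $\|f^j\|_1\le\delta$. For $x\in B_4$ and $q\in B_1$ we thus have
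\[
|\dist(f^j(x),q)-\dist(x,q)|=|\dist(f^j(x),q)-\dist(f^j(x),f^j(q))|\le\delta.
\]
By \eqref{bilip}, $|f^j(x)-q|^2$ and $|x-q|^2$ differ by at most $C\delta$. Take $q=0$ and $q=e_a/2$, and note that the $a$-th coordinate of a point $y$ is $|y|^2-|y-e_a/2|^2+1/4$. This gives
\begin{equation}\label{c0}
|f^j(x)-x|\le C\delta\qquad\text{for }x\in B_4.
\end{equation}
Since $f^j-\id$ is harmonic, Theorem \ref{gradient} and \eqref{bilip} imply
\begin{equation}\label{c1}
|f^j(y)-f^j(x)-(y-x)|\le C\delta\,|y-x|\qquad\text{for }x,y\in B_3.
\end{equation}
Fix $\delta$ so that $C\delta\le1/2$ in both \eqref{c0} and \eqref{c1}.

Let $x\in B_2$. Then $y=f(x)$ lies in $B_3$ by \eqref{c0} and \eqref{bilip}. Summing \eqref{c1} over $0\le j<k$, we obtain
\[
|f^k(x)-x-k(f(x)-x)|\le\frac k2\,|f(x)-x|.
\]
Hence $|f(x)-x|\le\frac2k|f^k(x)-x|\le\frac1k\le\frac{2\epsilon}{\delta}$. Now use \eqref{bilip} and let $\epsilon\downarrow\|f\|_1$.
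\end{proof}

\begin{lemma}\label{flow}
Let $f_i\in\G$ and $\epsilon_i\to0^+$ satisfy $\|f_i\|_1=O(\epsilon_i)$. After passing to a subsequence, $(f_i-\id)/\epsilon_i$ converges locally uniformly to a harmonic map $V\colon B_2\to\R^n$. The local flow $\phi_t$ of the vector field $V$ satisfies
\begin{equation}\label{onestep}
\sigma_i:=\sup_{y\in B_{3/2}}\dist(f_i(y),\phi_{\epsilon_i}(y))=o(\epsilon_i).
\end{equation}
For all small $t\ge0$, $\phi_t$ is a pointed isomorphism $B_1\to B_1(\phi_t(p))$. If $V(p)=0$, this isomorphism is the restriction of an element of $\G$ fixing $p$.
\end{lemma}

\begin{proof}
The maps $(f_i-\id)/\epsilon_i$ are harmonic, and they are uniformly bounded on $B_2$ by Lemma \ref{doubling}. Compactness of harmonic functions provides $V$, which is locally Lipschitz and so has a local flow. Both $f_i(y)$ and $\phi_{\epsilon_i}(y)$ equal $y+\epsilon_iV(y)+o(\epsilon_i)$, uniformly on $B_{3/2}$. This proves \eqref{onestep}.

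Let $t\ge0$ be so small that $\phi_s(B_1)\subset B_{3/2}$ for $0\le s\le t$, and that $t\,\dist(p,f_i(p))\le\epsilon_i$ for all $i$. Put $k_i=\lfloor t/\epsilon_i\rfloor$ and $\tau_i=k_i\,\dist(p,f_i(p))\le1$. By \eqref{iterate}, $f_i^{k_i}$ is a pointed isomorphism on $B_{5-\tau_i}$. Since $f_i$ preserves distances,
\[
\dist\big(f_i^{j+1}(x),\phi_{(j+1)\epsilon_i}(x)\big)\le\dist\big(f_i^{j}(x),\phi_{j\epsilon_i}(x)\big)+\sigma_i\qquad\text{for }x\in B_1,\ 0\le j<k_i.
\]
As $k_i\sigma_i\to0$ and $k_i\epsilon_i\to t$, we get $f_i^{k_i}\to\phi_t$ on $B_1$. By Lemma \ref{compact}, $\phi_t$ is a pointed isomorphism on $B_1$. If $V(p)=0$, then $\dist(p,f_i(p))=o(\epsilon_i)$, so $\tau_i\to0$. In that case Lemma \ref{compact} gives a subsequential limit of $f_i^{k_i}$ which is defined on all of $B_5$ and fixes $p$.
\end{proof}

\begin{lemma}\label{linear}
There is $C>0$ such that for every $x$ near $p$ some $f\in\G$ satisfies $f(p)=x$ and $\|f\|_1\le C|x|$.
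\end{lemma}

\begin{proof}
For $x$ near $p$ let
\[
\mu(x)=\min\{\|f\|_1: f\in\G,\ f(p)=x\}.
\]
By Lemmas \ref{compact} and \ref{baire}, the minimum exists and tends to zero as $x\to p$. If the assertion fails, there are $x_i\to p$ such that $\epsilon_i:=\mu(x_i)>0$ and $|x_i|/\epsilon_i\to0$. Apply Lemma \ref{flow} to minimizers $f_i$. Then $V(p)=\lim x_i/\epsilon_i=0$. Thus for large $i$ there is $h_i\in\G$ which fixes $p$ and agrees with $\phi_{\epsilon_i}$ on $B_1$. The map $f_i\circ h_i^{-1}$ belongs to $\G$ and sends $p$ to $x_i$. Since $h_i(B_1)=B_1$, minimality and \eqref{onestep} give
\[
\epsilon_i\le\|f_i\circ h_i^{-1}\|_1=\sup_{y\in B_1}\dist(f_i(y),h_i(y))=o(\epsilon_i),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frame}]
Fix $a$ and a sequence $\epsilon_i\to0^+$. For large $i$, Lemma \ref{linear} gives $f_i\in\G$ with $f_i(p)=\epsilon_ie_a$ and $\|f_i\|_1\le C\epsilon_i$. Lemma \ref{flow} then produces a harmonic map $V_a$ with $V_a(p)=e_a$, whose flow $\phi_t^a$ is a pointed isomorphism on $B_1$ for small $t\ge0$. Taking inverses, we see that $\phi^a_t$ is an isomorphism on $B_{1/2}$ for all small $|t|$.
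\end{proof}

\section{Proof of Theorem \ref{main}}\label{secfinal}

We keep the identification of Section \ref{secframe}. Let $W\subset B_{1/2}$ be an open neighborhood of $p=0$ on which $V_1,\dots,V_n$ are pointwise linearly independent.

\begin{lemma}\label{smooth}
Every harmonic function on an open subset of $W$ is of class $C^\infty$.
\end{lemma}

\begin{proof}
Let $v$ be harmonic on an open set $U\subset W$. On each open set with compact closure in $U$, the functions $(v\circ\phi^a_t-v)/t$ are harmonic and uniformly bounded for small $t>0$. Along a sequence $t\to0^+$ they therefore converge to a harmonic function $v_a$ on $U$. At every point where $v$ is differentiable, hence Lebesgue-a.e.\ by Rademacher's theorem, we have $Dv(V_a)=v_a$. Writing $M$ for the matrix with columns $V_1,\dots,V_n$, we get
\begin{equation}\label{bootstrap}
Dv=(v_1,\dots,v_n)\,M^{-1}\qquad\text{a.e.\ in }U.
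\end{equation}
Suppose that all harmonic functions on open subsets of $W$ are $C^k$, as is true for $k=0$. The functions $v_a$ and the entries of $M$ are harmonic, so the right side of \eqref{bootstrap} is $C^k$. Since $v$ is locally Lipschitz, it is $C^{k+1}$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{smooth} the fields $V_a$ are smooth on $W$. For $t\in\R^n$ near $0$, put $\Phi_t=\phi^1_{t_1}\circ\dots\circ\phi^n_{t_n}$. Near $0$, these maps are isomorphisms and diffeomorphisms, and $\Phi_t(z)$ is smooth in $(t,z)$. The derivative of $t\mapsto\Phi_t(0)$ at $t=0$ is the identity. After shrinking $W$, this map is a diffeomorphism from a neighborhood of $0$ onto $W$. Hence
\[
|D\Phi_t(0)\xi|_{g_x}=|\xi|,\qquad x=\Phi_t(0),\quad\xi\in\R^n,
\]
defines a smooth Riemannian metric $g$ on $W$. Let $x=\Phi_t(0)$ and $y=\Phi_t(z)$ with $z\to0$. Then $\dist(x,y)=\dist(0,z)=|z|+o(|z|)$ by \eqref{strict}, and $y-x=D\Phi_t(0)z+o(|z|)$. Therefore
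\begin{equation}\label{infinitesimal}
\lim_{y\to x}\frac{\dist(x,y)}{|y-x|_{g_x}}=1\qquad\text{for every }x\in W.
\end{equation}

By local homogeneity, $X$ is covered by the domains of isomorphisms onto open subsets of $W$. We take these as charts. The transition maps are isomorphisms between open subsets of $W$. They are harmonic, hence smooth by Lemma \ref{smooth}, and they preserve $g$ by \eqref{infinitesimal}. Thus $X$ becomes a connected smooth Riemannian $n$-manifold $(X,g)$. By \eqref{infinitesimal}, the identity map between $(X,\dist)$ and $(X,\dist_g)$ has pointwise Lipschitz constant $1$ at every point, in both directions. Both are length spaces, so $\dist=\dist_g$.

In particular $\haus^n$ is the Riemannian volume measure. Consider
\[
\theta(x)=\lim_{r\to0^+}\frac{\meas(B_r(x))}{\haus^n(B_r(x))}.
\]
By the differentiation theorem for Radon measures, this limit exists and is finite $\haus^n$-a.e., and it is the density of the absolutely continuous part of $\meas$. The singular part is concentrated on $\{\theta=\infty\}$. Isomorphisms preserve both $\meas$ and $\haus^n$, so by local homogeneity $\theta$ exists everywhere and equals a finite constant $c$. Hence $\meas=c\haus^n$, and $c>0$ because $\meas\ne0$.
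\end{proof}

\end{document}
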